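\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}
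\DeclareMathOperator{\im}{Im}
\setlist{itemsep=3pt,topsep=5pt}
\title{Horizontal slits and the rational Picard group\\ of simple Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wen's theorem that the stack of simply branched
covers of degree $d\ge2$ and genus $g\ge0$ has trivial rational Picard
group. We enlarge the problem by allowing arbitrary branching and any
prescribed monodromy at infinity. For $d\ge6$ and $g\ge3$, the rational
divisor classes on the resulting space are the multiples of a single
divisor, which contains no simply branched cover. Riemann--Roch starts an
induction in genera two and three. The inductive step is one
Mayer--Vietoris argument, in which branch points are removed along
horizontal slits. As in the original proof, degrees three to five rest on
the theorem of Deopurkar--Patel. We use no homological stability theorem,
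no stable homology calculation and no Brill--Noether theory.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Let $d\ge2$ and $g\ge0$ be integers. We denote by $\U_{d,g}$ the complex
moduli stack of degree-$d$ maps from a smooth connected projective curve of
genus $g$ to a smooth rational curve, with $2g+2d-2$ distinct branch values.
The target carries no coordinate, and neither the branch values nor the
sheets are ordered. We abbreviate $\Pic(-)\otimes\Q$ to $\Pic(-)_\Q$.

The Picard rank conjecture predicts that $\U_{d,g}$ carries only torsion
line bundles. It was recently proved by Wen \cite[Theorem 1.1]{Wen}. The
purpose of this paper is to give a much shorter proof.

\begin{theorem}[Wen]\label{thm:main}
The group $\Pic(\U_{d,g})_\Q$ vanishes for all $d\ge2$ and $g\ge0$. If
$2g+2d-2\ge3$, so does the rational Picard group of the coarse moduli space.
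\end{theorem}

Several ranges were known before. For $d>2g-2$, Riemann--Roch reduces the
question to the Picard group of the moduli space of curves
\cite{Mochizuki,DE}, and Mullane extended the result to $d\ge g$
\cite{Mullane}. Deopurkar--Patel settled $d\le5$ \cite{DP}.
Landesman--Levy obtained the result for $g$ large relative to $d$ \cite{LL},
and Ma gave an explicit bound, exponential in $d$ \cite{Ma}. Wen starts from
the stable homology computed in \cite{LL}. He bounds the kernels of
stabilization to reach all $g\ge9$, and treats the remaining pairs $(d,g)$
with spaces of pencils and sheaves on a K3 surface.

Our argument runs in the other direction, upward from small genus. Of the
results just listed it uses only that of Deopurkar--Patel, and only for
$d=3,4,5$. The other main inputs are Kluitmann's connectedness theorem and
the divisor classes on $\cM_{g,n}$ for $g\le3$.

The induction takes place on larger spaces. For $\sigma\in S_d$, let
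$\cS_{N,\sigma}$ parametrize smooth connected degree-$d$ covers of $\PP^1$
with numbered sheets, monodromy $\sigma$ along a large circle, and $N$
branch points in $\C$ counted with multiplicity. The branching need not be
simple. This space is a smooth variety, and the covers having a degenerate
critical point over $\C$ support a divisor $\Theta$, whose cohomology class
we call $\theta$. For a smooth variety $X$, let $A(X)\subset H^2(X;\Q)$ be
the span of the divisor classes.

\begin{theorem}[Framed covers]\label{thm:framed}
Let $d\ge6$, and let $g$ be the genus of the covers in $\cS_{N,\sigma}$.
Then
\[
 H^1(\cS_{N,\sigma};\Q)=0\quad\text{if }g\ge2,\qquad
 A(\cS_{N,\sigma})=\Q\theta\ne0\quad\text{if }g\ge3.
\]
\end{theorem}

Since $\Theta$ contains no simply branched cover, the case $\sigma=1$ yields
Theorem~\ref{thm:main} for $d\ge6$ and $g\ge3$. All cases are distributed as
follows.

\begin{center}
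\begin{tabular}{@{}lll@{}}
\toprule
Range & Method & Location\\
\midrule
$d\ge6$, $g\ge3$ & Slits and Riemann--Roch &
   \S\ref{sec:slits}--\S\ref{sec:base}\\
$d\ge3$, $g\le2$ & Riemann--Roch & \S\ref{sec:completion}\\
$3\le d\le5$, $g\ge3$ & Deopurkar--Patel & \cite{DP}\\
$d=2$ & Binary forms & \S\ref{sec:completion}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{The topological argument in outline}
Slit the plane along the leftward ray from a simple branch value. If the
cover stays connected, we can close up the slit and obtain a cover with one
branch point fewer. The space of covers with $k$ such slits is then homotopy
equivalent to a disjoint union of spaces $\cS_{N-k,\sigma'}$, each of genus
at least $g-k$. For a fixed cover, a set of slits leaves it connected
exactly when certain classes in $H^1$ of the punctured source are linearly
independent. So the admissible sets form a matroid. A Mayer--Vietoris
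sequence now shows that, for $g\ge4$, a class in $H^2$ is determined by its
pullbacks to the spaces with one slit. Induction applies to these.

Resolutions of Hurwitz spaces by arcs go back to
Ellenberg--Venkatesh--Westerland \cite{EVW}; see also \cite{BM}. The idea of
keeping only those arcs that leave the cover connected is taken from
\cite[\S3]{Wen}, where the complex of their isotopy classes is shown to be
highly connected. With straight rays, linear algebra takes the place of that
connectivity theorem. The plan of detecting $H^2$ on smaller moduli spaces
and starting from low genus is the one Arbarello--Cornalba use for stable
curves \cite{AC}.

\subsection{The geometric argument in outline}
The induction starts in genera two and three, for every $\sigma$. There a
divisor of degree $d\ge6$ is nonspecial, so the functions with prescribed
poles lie in a vector bundle over $\cM_{g,n}$. Requiring nonzero leading
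coefficients kills the cotangent classes and nothing else. In genus three
the class $\kappa$ remains, and $\theta=2\kappa$. This use of Riemann--Roch
is in the spirit of \cite{Mochizuki,DE,Mullane} and of Bianchi
\cite{Bianchi}, who identifies the whole homotopy type when there are $n$
poles and $d\ge2g+n-1$.

\subsection{Conventions and reading guide}
Cohomology is singular cohomology with rational coefficients. Loops and
permutations are multiplied from left to right, and $T_d$ is the set of
transpositions in $S_d$. Section~\ref{sec:framed} collects standard
material. Sections~\ref{sec:slits} and~\ref{sec:base} do not depend on each
other, apart from the last paragraph of Section~\ref{sec:base}, which
combines them. Section~\ref{sec:completion} deduces Theorem~\ref{thm:main}.

\section{Divisor classes, framed covers and the discriminant}
\label{sec:framed}

\subsection{Divisor classes in cohomology}
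Let $X$ be a smooth connected variety or Deligne--Mumford stack, and let
$A(X)\subset H^2(X)$ be the span of the classes of prime divisors. Let
$X'\subset X$ be a nonempty Zariski open set whose complement has $c$
components of codimension one. By the Gysin sequence, their classes span the
kernel of $H^2(X)\to H^2(X')$. Hence \emph{a class lies in $A(X)$ if and
only if it vanishes on some nonempty Zariski open set}. As divisors on $X'$
extend to $X$, the Gysin sequence also gives an exact sequence
\begin{equation}\label{eq:gysin}
 0\to H^1(X)\to H^1(X')\to\Q^c\to A(X)\to A(X')\to0.
\end{equation}
In particular, removing prime divisors with independent classes does not
change $H^1$. By homotopy invariance, neither $H^1$ nor $A$ changes on
passing to the total space of a vector bundle, or of a torsor under one.

\begin{lemma}\label{lem:pic}
If $X$ is a smooth quasiprojective variety with $H^1(X)=0$, then
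$c_1:\Pic(X)_\Q\to A(X)$ is an isomorphism.
\end{lemma}
\begin{proof}
Take a smooth projective compactification $\overline X$. By
\eqref{eq:gysin} we have $H^1(\overline X)=0$, so $\Pic^0(\overline X)=0$
and $\Pic(\overline X)_\Q\cong A(\overline X)$. Now divide both sides by the
span of the boundary divisors.
\end{proof}

For a family $\pi$ of smooth curves with marked points $p_1,\dots,p_n$, put
$K=c_1(\omega_\pi)$, $\kappa=\pi_*(K^2)$ and $\psi_i=p_i^*K$. We need the
following facts about the stack $\cM_{g,n}$, where $2g-2+n>0$.
\begin{enumerate}[label=(M\arabic*),leftmargin=*]
\item\label{M1} For $g\le2$, the cotangent lines at the marked points span
$\Pic(\cM_{g,n})_\Q$.
\item\label{M2} For $g=2,3$, one has $H^1(\cM_{g,n})=0$. The classes
$\psi_1,\dots,\psi_n$ form a basis of $A(\cM_{2,n})$, and
$\kappa,\psi_1,\dots,\psi_n$ form a basis of $A(\cM_{3,n})$.
\end{enumerate}
They are obtained by removing the boundary from
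\cite[Theorems 2.1 and 2.2]{AC}. Those theorems show that
$H^1(\overline\cM_{g,n})=0$ and present $H^2(\overline\cM_{g,n})$ in terms
of $\kappa$, the $\psi_i$ and the boundary classes.

\subsection{Framed covers and their local coordinates}
From now until Section~\ref{sec:completion}, fix $d\ge3$. A \emph{framed
cover} is a degree-$d$ map $f:C\to\PP^1$ from a smooth connected projective
curve, together with a numbering of the $d$ sheets over a half-plane
$\re z\gg0$. Its branch divisor is
\[
 B(f)=\sum_{x\in f^{-1}(\C)}(e_x-1)\,[f(x)],
\]
where $e_x$ is the local degree. Its boundary monodromy is the monodromy
along a large counterclockwise circle $\Gamma$, based on the positive real
axis. Let $\cS_{N,\sigma}$ be the space of framed covers with
$\deg B(f)=N$ and boundary monodromy $\sigma$. If $\sigma$ has $n$ cycles,
including fixed points, then the genus of $C$ is given by
\begin{equation}\label{eq:rh}
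 N=2g-2+d+n.
\end{equation}
We call $g$ the genus of $\cS_{N,\sigma}$. Spaces of this kind appear in
\cite{ELSV} and \cite[\S3]{Bianchi}. We recall their structure.

Order the cycles of $\sigma$, let $\mu_1,\dots,\mu_n$ be their lengths, and
choose a letter in each. The $i$th cycle corresponds to a pole $p_i$ of
order $\mu_i$. The chosen letter selects one of the $\mu_i$ local
coordinates $w_i=f^{-1/\mu_i}$ at $p_i$, namely the one that is positive
over the positive real axis in that sheet. This choice is recorded by the
vector $v_i=\partial/\partial w_i$ in the tangent line $L_i$ at $p_i$. Put
$D=\sum\mu_ip_i$, and let $\ell_i:H^0(C,\cO(D))\to L_i^{\otimes\mu_i}$ take
the leading coefficient at $p_i$. Then
\begin{equation}\label{eq:algebraic}
 \cS_{N,\sigma}=\bigl\{(C,(p_i),f,(v_i)):\ f\in H^0(C,\cO(D)),\
       \ell_i(f)=v_i^{\mu_i}\ne0\text{ for all }i\bigr\}.
\end{equation}
These objects have no automorphisms. The branch morphism
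$B:\cS_{N,\sigma}\to\Sym^N\C$ is separated and has finite fibres, so
$\cS_{N,\sigma}$ is a quasiprojective scheme.

Let $x_j$ be the critical points of $f$ over $\C$, and write
$f=f(x_j)+w^{e_j}$ near $x_j$. Leave the cover unchanged outside small disks
about its branch values, and near $x_j$ replace $w^{e_j}$ by
\begin{equation}\label{eq:chart}
 P_j(w)=w^{e_j}+a_{j,2}w^{e_j-2}+\dots+a_{j,e_j}.
\end{equation}
The tangent space to $\cS_{N,\sigma}$ at $f$ is the space of sections of the
cokernel of $df:T_C(-\sum p_i)\to\cO(D)$, that is,
$\bigoplus_j\C[w]/(w^{e_j-1})$. The Kodaira--Spencer map of the family
\eqref{eq:chart} is therefore bijective. So $\cS_{N,\sigma}$ is smooth of
dimension $N$, and the $a_{j,k}$ are local holomorphic coordinates.

The covers with reduced $B(f)$ form a dense open set
$\cS^{\rm s}_{N,\sigma}$. It is a covering of the configuration space of $N$
unordered points in $\C$. Its fibre is the set of $N$-tuples of
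transpositions that generate $S_d$ and have product $\sigma$. Kluitmann's
theorem says that the braid group acts transitively on this set
\cite{Kluitmann}; see also \cite[Theorem 2.5]{LW}. The set is nonempty
whenever \eqref{eq:rh} gives an integer $g\ge0$: write $\sigma$ as a product
of $d-n$ transpositions, append $n-1$ repeated pairs joining its cycles, and
append $g$ further repeated pairs. Thus \emph{$\cS_{N,\sigma}$ is nonempty
and connected in every genus $g\ge0$}.

\subsection{The discriminant of the ramification divisor}
The following standard calculation is a version of the second relation in
\cite[Lemma 7.4]{Wen}.

\begin{lemma}\label{lem:theta}
There is an effective divisor $\Theta$ on $\cS_{N,\sigma}$ whose equation in
each chart \eqref{eq:chart} is the product of resultants
$\prod_j\Res(P_j',P_j'')$. It is disjoint from $\cS^{\rm s}_{N,\sigma}$, and
its class is $\theta=2\kappa$.
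\end{lemma}
\begin{proof}
On the universal curve, $df$ is a section of
$\omega_\pi(\sum(\mu_i+1)p_i)$. Its zero divisor $R$ is finite and flat over
$\cS_{N,\sigma}$ and misses the poles. Differentiating once more along the
fibres gives a section of $\omega_\pi^{2}|_R$. Let $\Theta$ be the zero
divisor of its norm. This has the stated equation, in which a critical point
with $e_j=2$ contributes a nonzero constant. Its class is
\[
 \pi_*(2K\cdot[R])=2\kappa+2\sum_i(\mu_i+1)\psi_i,
\]
and $\psi_i=0$ because $v_i$ trivializes $L_i$.
\end{proof}

\section{Horizontal slits and the inductive step}
\label{sec:slits}

In this section $\cS=\cS_{N,\sigma}$ has genus $g\ge4$, so that $N\ge d+7$
by \eqref{eq:rh}. We compare it with spaces having at most four branch
points fewer. Branch values are understood to lie in $\C$.

\subsection{Removing branch points along slits}
For $b\in\C$, let $r_b=b+\R_{\le0}$. A branch value $b$ of $f$ is
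\emph{free} if it has multiplicity one in $B(f)$ and $r_b$ contains no other
branch value. Distinct free values have distinct imaginary parts. For a set
$F$ of free values, put
\[
 \Omega_F=\C\setminus\bigcup_{b\in F}r_b,
\]
and call $F$ \emph{nonseparating} if $f^{-1}(\Omega_F)$ is connected. We
always list $F$ as $b_1,\dots,b_k$ with $\im b_1>\dots>\im b_k$.

Let $Y_k\subset\cS\times\C^k$ be the space of pairs $(f,F)$ with $F$
nonseparating of size $k$. Under a small deformation \eqref{eq:chart}, a
free value moves holomorphically and remains free, and a nonseparating set
remains nonseparating. Hence the projection
\[
 u_k:Y_k\longrightarrow\cS
\]
is a local biholomorphism.

For a free value $b$, let $\gamma_b$ be the loop that follows $\Gamma$ until
it meets $r_b$, runs along $r_b$, circles $b$ counterclockwise, and returns
the same way. Its monodromy is a transposition, the \emph{label} of $b$.
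The label is locally constant and does not depend on any other slit. So
$Y_k$ is the disjoint union of open sets $Y_\tau$ indexed by the lists of
labels $\tau=(\tau_1,\dots,\tau_k)\in T_d^k$, and forgetting $b_i$ just
deletes $\tau_i$. Put
\[
 \cS_\tau=\cS_{N-k,\ \tau_1\cdots\tau_k\sigma}.
\]
If $\tau_1\cdots\tau_k\sigma$ has $n'$ cycles, then by \eqref{eq:rh} the
genus of $\cS_\tau$ is
\begin{equation}\label{eq:genus}
 g-\tfrac12(k+n'-n)\ \ge\ g-k,
\end{equation}
since each transposition changes the number of cycles by one. In particular,
$\cS_\tau$ is nonempty and connected for $k\le4$.

\begin{lemma}\label{lem:cut}
Let $k\le4$ and $\tau\in T_d^k$. Then $Y_\tau$ is biholomorphic to the open
set
\[
 O\subset\cS_\tau\times\{\im b_1>\dots>\im b_k\}
\]
of pairs $(f',F)$ for which the rays $r_{b_i}$ miss $B(f')$, with
$B(f)=B(f')+\sum[b_i]$. The projection $q_\tau:Y_\tau\to\cS_\tau$ is a
homotopy equivalence, and $q_\tau^*\theta=u_k^*\theta$.
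\end{lemma}
\begin{proof}
Let $(f,F)\in Y_\tau$ and $B'=B(f)-\sum[b_i]$. The inclusion
$\Omega_F\setminus B'\subset\C\setminus B'$ is a homotopy equivalence. So
the part of $f$ over $\Omega_F$ extends uniquely to a framed cover $f'$ with
branch divisor $B'$. It is connected because $F$ is nonseparating. Its
boundary monodromy is the monodromy of $f$ along the loop that follows
$\Gamma$ but detours around the tip of each slit. That loop is
$\gamma_{b_1}^{-1}\cdots\gamma_{b_k}^{-1}\Gamma$, so $f'\in\cS_\tau$.

The group $\pi_1(\C\setminus(B'\cup F))$ is the free product of
$\pi_1(\Omega_F\setminus B')$ and the free group on the $\gamma_{b_i}$.
Hence every point of $O$ arises from exactly one $f$ with labels $\tau$. In
the charts \eqref{eq:chart} this bijection is the identity: $f$ and $f'$
have the same coordinates over $B'$, and the remaining coordinates of $f$
are the displacements of the $b_i$. It is therefore biholomorphic, and by
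Lemma~\ref{lem:theta} it identifies the two pullbacks of $\Theta$.

Translating all the $b_i$ to the left preserves $O$ and eventually carries
any compact subset of the product into $O$. So $O$ is homotopy equivalent to
the product, whose second factor is convex.
\end{proof}

The map $q_\tau$ is not algebraic, but it still transports divisor classes.

\begin{lemma}\label{lem:algebraic}
If $x\in A(\cS)$ and $\tau\in T_d$, then $u_1^*x=q_\tau^*x_\tau$ on $Y_\tau$
for some $x_\tau\in A(\cS_\tau)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cut} the equation defines a class
$x_\tau\in H^2(\cS_\tau)$. The class $x$ vanishes off a divisor, whose image
in $\Sym^N\C$ lies in a hypersurface. So $x$ vanishes on
$\{f:G(B(f))\ne0\}$ for some nonzero symmetric polynomial $G$ in $N$
variables. Let $G_0$ be its leading coefficient with respect to the last
variable. Then $U=\{f':G_0(B(f'))\ne0\}$ is a nonempty Zariski open subset
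of $\cS_\tau$.

Let $\Lambda\subset U$ be compact. For $b\ll0$, every $f'\in\Lambda$
satisfies $(f',b)\in O$ and $G(B(f'),b)\ne0$. Thus $f'\mapsto(f',b)$ is a
section of $q_\tau$ over $\Lambda$ along which $u_1^*x$ vanishes. It follows
that $x_\tau$ is zero on every $2$-cycle in $U$. So $x_\tau|_U=0$, and
$x_\tau\in A(\cS_\tau)$.
\end{proof}

\subsection{Nonseparating sets and the Mayer--Vietoris sequence}

\begin{lemma}\label{lem:matroid}
If $f$ has at least $d+3$ free values, then its nonseparating sets form a
simplicial complex whose reduced homology vanishes in degrees at most two.
\end{lemma}
\begin{proof}
Put $\Sigma=f^{-1}(\C)$. For a free value $b$, the set $f^{-1}(r_b)$ is the
disjoint union of $d-2$ closed half-lines and one properly embedded line
$a_b$, which passes through the critical point. A closed half-line has no
Borel--Moore homology, so duality gives an exact sequence
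\[
 0\to H^0(\Sigma)\to H^0(f^{-1}(\Omega_F))\to\Q^F
   \xrightarrow{\ b\,\mapsto\,[a_b]\ }H^1(\Sigma).
\]
Hence $F$ is nonseparating exactly when the classes $[a_b]$, $b\in F$, are
linearly independent. Now let $F$ consist of all free values. As
$f^{-1}(\Omega_F)$ has at most $d$ components, the $[a_b]$ span a space of
dimension at least $|F|-(d-1)\ge4$.

The complex of independent subsets of a finite family of vectors of rank
$s$ has no reduced homology below degree $s-1$ \cite{Bjorner}. To recall
why, pick a nonzero member of the family. If deleting it lowers the rank,
the complex is a cone. Otherwise the complex is obtained from that of the
other vectors, of rank $s$, by coning off that of their images modulo the
chosen vector, of rank $s-1$. Induction on the size of the family concludes.
\end{proof}

\begin{proposition}[Detection by one slit]\label{prop:detect}
Suppose that $H^1(\cS_\tau)=0$ for all $\tau$ in $T_d$ and in $T_d^2$. Then
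$H^1(\cS)=0$, and $u_1^*:H^2(\cS)\to H^2(Y_1)$ is injective.
\end{proposition}
\begin{proof}
Let $Z\subset\cS$ be the set of covers whose branch values lie on at most
$N-3$ horizontal lines. It is closed and semialgebraic. It has real
codimension at least three, because the branch morphism has finite fibres.
Put $\cS^\circ=\cS\setminus Z$ and $Y_k^\circ=u_k^{-1}(\cS^\circ)$.
Restriction from $\cS$ to $\cS^\circ$ is then bijective on $H^0$ and $H^1$
and injective on $H^2$. The same is true for $Y_k^\circ\subset Y_k$, since
$u_k$ is a local biholomorphism.

For $f\in\cS^\circ$, the $N$ points of $B(f)$, counted with multiplicity,
occupy at least $N-2$ horizontal lines. So at least $N-4\ge d+3$ of them are
alone on their line, and these are free. Thus Lemma~\ref{lem:matroid}
applies at every point of $\cS^\circ$.

Consider the sheaves $\cK_p=(u_{p+1})_!\Q$ on $\cS^\circ$. The stalk of
$\cK_p$ at $f$ has as a basis the nonseparating sets of size $p+1$.
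Alternating sums of the maps that forget one slit make $\cK_\bullet$ a
complex, and by Lemma~\ref{lem:matroid} the sequence
\[
 \cK_3\to\cK_2\to\cK_1\to\cK_0\to\Q\to0
\]
is exact on stalks. For a local homeomorphism $u$, the functor $u_!$ is
exact and left adjoint to $u^{-1}$, so
$\Ext^q(\cK_p,\Q)=H^q(Y^\circ_{p+1})$. We obtain a spectral sequence with
\[
 E_1^{p,q}=H^q(Y_{p+1}^\circ),
\]
whose abutment is $H^{p+q}(\cS^\circ)$ for $p+q\le2$.

By Lemma~\ref{lem:cut} and the hypothesis, $E_1^{0,1}=E_1^{1,1}=0$. For
$p\le3$, the components of $Y_{p+1}$ are indexed by $T_d^{p+1}$. So
$E_1^{p,0}$ is the space of functions on $T_d^{p+1}$, and the differential
is the alternating sum over deletions of one entry. Inserting a fixed
transposition in the first position is a contracting homotopy, whence
$E_2^{1,0}=E_2^{2,0}=0$. Therefore $H^1(\cS^\circ)=0$, and
$H^2(\cS^\circ)$ injects into $E_1^{0,2}=H^2(Y_1^\circ)$.
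\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{prop:step}
Suppose that the conclusions of Theorem~\ref{thm:framed} hold for all
$\cS_{N',\sigma'}$ of degree $d$ with $N'<N$. Then they hold for $\cS$.
\end{proposition}
\begin{proof}
By \eqref{eq:genus}, the space $\cS_\tau$ has genus at least three for
$\tau\in T_d$, and at least two for $\tau\in T_d^2$. So
Proposition~\ref{prop:detect} applies, and $H^1(\cS)=0$. The class $\theta$
is nonzero, because its pullback to $Y_\tau$ is $q_\tau^*\theta\ne0$ for
$\tau\in T_d$.

Let $x\in A(\cS)$. By Lemma~\ref{lem:algebraic} and the hypothesis, for each
$\tau\in T_d$ there is a number $c_\tau\in\Q$ such that $x-c_\tau\theta$
pulls back to zero on $Y_\tau$. It suffices to show that all the $c_\tau$
equal one number $c$, for then $x=c\theta$ by
Proposition~\ref{prop:detect}.

The space $Y_{(\tau,\rho)}$ maps over $\cS$ to both $Y_\tau$ and $Y_\rho$,
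so $(c_\tau-c_\rho)\theta$ pulls back to zero on it. If $\tau\rho\sigma$ has
at most $n$ cycles, then $\cS_{(\tau,\rho)}$ has genus at least $g-1\ge3$.
In that case $\theta$ is nonzero on $Y_{(\tau,\rho)}$, and $c_\tau=c_\rho$.

Suppose that $\tau$ and $\rho$ share exactly one letter, so that $\tau\rho$
is a $3$-cycle. If $\tau\rho\sigma$ has more than $n$ cycles, then it has
$n+2$, and the three letters of $\tau\rho$ lie in three different ones.
Multiplying by $\tau\rho$ again merges these three, so
$\rho\tau\sigma=(\tau\rho)^2\sigma$ has $n$ cycles. Thus the previous
paragraph applies to $(\tau,\rho)$ or to $(\rho,\tau)$, and
$c_\tau=c_\rho$. Any two transpositions are linked by a chain of such pairs.
\end{proof}

\section{Leading coefficients and the cases with
\texorpdfstring{$g=2,3$}{g=2,3}}
\label{sec:base}

In this section $d\ge6$, the space $\cS=\cS_{N,\sigma}$ has genus
$g\in\{2,3\}$, and $\cM=\cM_{g,n}$. We use the description
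\eqref{eq:algebraic}. As $d>2g-2$, the spaces $H^0(C,\cO(D))$ form a vector
bundle $E$ over $\cM$, and the $\ell_i$ are linear forms on its fibres. Let
$I=\{i:\mu_i\ge2\}$ index the multiple poles.

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each $\ell_i$ is nonzero on every fibre of $E$. Outside a locus of
codimension at least two in $\cM$, no two of them are proportional.
\item At a general point of $\cM$, the forms $(\ell_i)_{i\in J}$ are
independent for $J=I$, and for $J=I\cup\{j\}$ with any $j\notin I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H^1(\cO(D))=0$, the forms indexed by $J$ are independent exactly when
the effective divisor $D_J=D-\sum_{i\in J}p_i$ is nonspecial.

(a) For $|J|\le2$ we have $\deg D_J>2g-2$, except when $d=6$, $g=3$ and
$|J|=2$. In that case $D_J$ is special only if it is canonical. A stratum of
holomorphic differentials with $s$ zeros of prescribed orders has dimension
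$2g+s-1$ \cite[\S1]{KZ}. After dividing by scalars and adding the $n-s$
unconstrained points, we find that $D_J$ is canonical on a locus of
dimension $2g+n-2=n+4$. But $\dim\cM=n+6$.

(b) We have $2|I|\le d$, so $\deg D_I\ge d/2\ge3$. If there is some
$j\notin I$, then $2|I|\le d-1$, so $\deg D_{I\cup\{j\}}\ge(d-1)/2>2$. In
both cases $\deg D_J\ge g$. An effective divisor $\sum m_ip_i$ of degree at
least $g$ is nonspecial when the $p_i$ are general. Indeed, impose its
conditions on holomorphic differentials one point at a time, and recall that
a linear series has vanishing orders $0,1,2,\dots$ at a general point.
\end{proof}

\begin{proposition}\label{prop:base}
We have $H^1(\cS)=0$, and pullback induces an isomorphism
\[
 A(\cM)/\langle\psi_1,\dots,\psi_n\rangle\cong A(\cS).
\]
\end{proposition}
\begin{proof}
Let $\cT\to\cM$ parametrize nonzero vectors $v_i\in L_i$ for $i\in I$. It is
obtained from the vector bundle $\bigoplus_{i\in I}L_i$ by removing prime
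divisors of classes $-\psi_i$. So \ref{M2} and \eqref{eq:gysin} give
\begin{equation}\label{eq:torus}
 H^1(\cT)=0,\qquad A(\cT)=A(\cM)/\langle\psi_i:i\in I\rangle.
\end{equation}
Let $V\subset\cT\times_\cM E$ be defined by $\ell_i(f)=v_i^{\mu_i}$ for
$i\in I$. It is \'etale over $E$, hence smooth over $\cM$. Choose a nonempty
open $\cM'\subset\cM$ on which Lemma~\ref{lem:forms}(b) holds, and let $V'$
and $\cT'$ be its preimages. Then $V'\to\cT'$ is a torsor under a vector
bundle. It therefore induces isomorphisms on $H^1$ and $A$. As $V'$ is dense
in $V$, the stack $V$ is connected.

Let $W$ be a prime divisor of $\cM$. By Lemma~\ref{lem:forms}(a), the
hyperplanes $\ell_i=0$ are distinct over a general point of $W$. The fibre
of $V$ at such a point is a Galois cover of the complement of those with
$i\in I$, with group $\prod_{i\in I}\Z/\mu_i$. A small loop around the $i$th
hyperplane generates the $i$th factor, so this fibre is connected. Since
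$V\to\cM$ is smooth, $W$ pulls back to a reduced irreducible divisor on $V$.
The same is clearly true on $\cT$. Hence $V\to\cT$ identifies the terms
$\Q^c$ in the sequences \eqref{eq:gysin} for $\cT'\subset\cT$ and
$V'\subset V$. By the five lemma, \eqref{eq:torus} holds with $V$ in place
of $\cT$.

Finally, $\cS$ is the complement in $V$ of the divisors
$V_j=\{\ell_j(f)=0\}$ for $j\notin I$. By Lemma~\ref{lem:forms}(a), $V_j$ is
\'etale over a subbundle of $E$. So it is smooth over $\cM$, and each of its
components meets $V'$. By Lemma~\ref{lem:forms}(b), $V_j\cap V'$ is a torsor
under a vector bundle on $\cT'$. Thus $V_j$ is a prime divisor. Its class is
$c_1(L_j)=-\psi_j$, and these classes are independent in $A(V)$ by \ref{M2}.
One more application of \eqref{eq:gysin} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framed}]
Fix $d\ge6$ and argue by induction on $N$, for all $\sigma$ at once. In
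genera two and three, Proposition~\ref{prop:base} gives $H^1(\cS)=0$. In
genus three it also gives $A(\cS)=\Q\kappa\ne0$ by \ref{M2}, and
$\theta=2\kappa$ by Lemma~\ref{lem:theta}. In genus at least four, apply
Proposition~\ref{prop:step}.
\end{proof}

\section{Completion of the proof}
\label{sec:completion}

Put $N=2g+2d-2$. We first forget the framing and the coordinate on the
target. The next lemma is a Picard-group version of the reduction in
\cite[\S6.3]{Wen}.

\begin{lemma}\label{lem:descent}
For $d\ge3$, the pullback $\Pic(\U_{d,g})_\Q\to\Pic(\cS^{\rm s}_{N,1})_\Q$
is injective.
\end{lemma}
\begin{proof}
Let $\cH$ be the smooth variety of simply branched covers of a fixed
$\PP^1$, so that $\U_{d,g}=[\cH/\PGL_2]$. The group $\PGL_2$ is connected
and has no nontrivial characters, so a line bundle on $\cH$ has at most one
linearization \cite[Proposition 1.4]{GIT}. Thus $\Pic(\U_{d,g})$ injects
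into $\Pic(\cH)$.

Let $D_\infty\subset\cH$ be the divisor of covers branched at $\infty$. It
is irreducible, being the image of $\cS^{\rm s}_{N-1,(12)}$. It is also the
pullback of a hyperplane under the \'etale branch map from $\cH$ to the
complement of the discriminant in $\PP^N$. That complement has finite Picard
group, so $D_\infty$ is torsion, and
$\Pic(\cH)_\Q=\Pic(\cH\setminus D_\infty)_\Q$. Lastly,
$\cS^{\rm s}_{N,1}\to\cH\setminus D_\infty$ is finite \'etale and
surjective. Taking norms shows that its pullback is rationally injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N\ge3$ the stack $\U_{d,g}$ has finite inertia. Pullback from its
coarse space is then injective on Picard groups, and some power of every
line bundle descends. So the two rational Picard groups agree, and we may
work with either.

Suppose that $d\ge6$ and $g\ge3$. By Theorem~\ref{thm:framed} and
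Lemma~\ref{lem:pic}, the divisor $\Theta$ spans $\Pic(\cS_{N,1})_\Q$.
Restriction to the open set $\cS^{\rm s}_{N,1}$ is surjective and kills
$\Theta$. Hence $\Pic(\cS^{\rm s}_{N,1})_\Q=0$, and Lemma~\ref{lem:descent}
gives the result.

Suppose that $d\ge3$ and $g\le2$. Then $d>2g-2$, so \eqref{eq:algebraic}
with all $\mu_i=1$ exhibits $\cS^{\rm s}_{N,1}$ as an open set in a vector
bundle over $\cM_{g,d}$. By \ref{M1} its rational Picard group is spanned by
the lines $L_i$, which the $v_i$ trivialize. Again Lemma~\ref{lem:descent}
applies.

For $3\le d\le5$ and $g\ge3$, the vanishing of the rational Picard group of
the coarse space is \cite[Theorem A]{DP}.

There remains $d=2$, with any $g\ge0$. A double cover of a rational curve is
given by a line bundle of degree $g+1$ and a section of its square. So, as
in \cite{AV}, $\U_{2,g}$ is the quotient stack of the space of squarefree
binary forms of degree $2g+2$ by the automorphism group of the pair
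$(\PP^1,\cO(g+1))$. This group is the quotient of $\GL_2$ by a finite
central subgroup, so its character group has rank one. The squarefree forms
are open in a linear representation, so $\Pic(\U_{2,g})$ is a quotient of
that character group. The discriminant is a nowhere vanishing semi-invariant
with nontrivial character. Hence $\Pic(\U_{2,g})$ is finite.
\end{proof}

{\raggedright
}
\end{document}
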